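# Red-Blue Points Separation: Three Slopes Are Hard, but Brute Force Is Not Optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ red and blue points in the plane, Red-Blue Separation asks for $k$ lines that leave no two points of different colors in the same cell. Bonnet, Giannopoulos and Lampis proved the problem W[1]-hard, using an unbounded number of slopes, and showed that an $f(k)n^{o(k/\log k)}$-time algorithm would refute ETH. We prove W[1]-hardness with three slopes, which is best possible, and for axis-parallel planes in $\mathbb R^3$.

We then show that the lower bound cannot be raised to $n^{\Omega(k)}$. With arbitrary slopes, the problem can be solved deterministically in time $2^{k^{O(1)}}n^{O(k/\log^{1/13}k)}$. Under the Satisfiability Hypothesis, the exponent of $n$ in this bound cannot be lowered to $k^{1-c}$ for any $c>0$, even with three slopes.

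## 1 Introduction

An instance of Red-Blue Separation consists of disjoint sets $\mathcal R$ and $\mathcal B$ of rational points in the plane and an integer $k$. The task is to find at most $k$ lines, none through an input point, such that every segment from $\mathcal R$ to $\mathcal B$ is crossed. We write $P=\mathcal R\cup\mathcal B$ and $n=|P|$. We also consider the variant in which the lines must use directions from a set $\mathcal D$. Throughout, $\mathcal D$ is either a fixed finite set of rational directions or the set of all directions.

The problem is NP-hard [15], and brute force solves it in time $n^{O(k)}$. Bonnet, Giannopoulos and Lampis [3] proved that it is W[1]-hard in $k$, and that the Exponential Time Hypothesis (ETH) excludes time $f(k)n^{o(k/\log k)}$. The number of slopes in their reduction grows with $n$. They asked what happens with two slopes, with three slopes, and with axis-parallel planes in $\mathbb R^3$. Kratsch et al. [12] showed that the case of two slopes is fixed-parameter tractable (FPT).

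Two preprints of October 2026 [1, 18] refute ETH, which makes the quantitative part of the theorem of [3] vacuous. They do not directly give a faster algorithm for our problem. The natural encoding of a separation has $\Theta(k^2)$ constraints on $k$ variables with large domains. General systems of this kind include $k$-Clique, for which we know of no $n^{o(k)}$-time algorithm.

**Results.** In Section 3 we show that the problem is W[1]-hard whenever $|\mathcal D|\ge3$, and deduce the same for axis-parallel planes in $\mathbb R^3$. This answers the two remaining questions of [3]. The reduction turns a constraint satisfaction problem (CSP) with $m$ constraints into an instance with $O(m)$ lines. Under the Satisfiability Hypothesis, it excludes time $2^{k^{O(1)}}n^{O(k^{1-c})}$ for every $c>0$.

In Section 4 we give, for every $\mathcal D$, an algorithm with running time
$$2^{k^{O(1)}}\,n^{O(k/\log^{1/13}k)}.$$
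Thus the optimal-looking strengthening of the bound of [3], that no $f(k)n^{o(k)}$-time algorithm exists, is false. The main new ingredient is a sparsification theorem. It reduces the problem to about $n^{O(\varepsilon k)}$ CSP instances, each with only $k\cdot\mathrm{poly}(1/\varepsilon)$ constraints.

Under the hypothesis, the best exponent among algorithms of this form is therefore $k^{1-o(1)}$ and also $o(k)$. We do not determine it more precisely.

**Related work.** The axis-parallel case is APX-hard and has a 2-approximation [4]. It can be solved in time $2^{O(k^2\log k)}n^{O(1)}$ [12] and in time $O(1.9602^n)$ [11]. Points on a circle are treated in [16]. We are not aware of an earlier hardness proof for a bounded number of slopes, or of an earlier algorithm with exponent $o(k)$ for three or more slopes.

From [12] we take the idea of starting with a near-optimal solution and guessing which cells of its overlay with an optimal one are empty. Our sparsification plays the role of the sparsification lemmas of [9] and [10], with a different, geometric proof. The sparse instances are solved by the method of [1, 18]. We prove the version we need, so no result below depends on those preprints.

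## 2 Preliminaries

We write $[t]=\{1,\dots,t\}$. Running times omit factors polynomial in the bit length of the input.

An instance of *4-CSP* has variables over a domain of size $q\ge2$ and $m$ constraints. Each constraint lists the allowed tuples for a set of at most four variables, called its *scope*. Every variable lies in some scope. The problem is W[1]-hard in $m$, since it contains Multicolored Clique.

**Lower bounds without ETH.** The *Satisfiability Hypothesis* (SH) of Stearns and Hunt [19] says that for no $c>0$ can CNF-SAT on formulas of length $L$ be solved in time $O(2^{L^{1-c}})$. Restricting it to 3-CNF formulas gives an equivalent statement, and it is consistent with the refutations of ETH; see [17]. We use the following standard routing argument (compare [13, 7]).

**Lemma 1.** *Given a 3-CNF formula with $L$ literal occurrences and a power of two $g$ with $2\le g\le L/3$, one can build in time $2^{O(L/g)}L^{O(1)}$ an equisatisfiable 4-CSP instance with $m=O(g\log g)$ and $q=2^{\lceil L/g\rceil}$.*

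*Proof.* Let $b=\lceil L/g\rceil$, and add dummy occurrences to reach $gb$. List the occurrences twice, once sorted by clause and once by variable. Cut each list into $g$ blocks of length $b$, and give each block a variable over $\{0,1\}^b$. Constraints on consecutive blocks check the clauses in the first list, and the consistency of the variables in the second.

It remains to make the two lists agree. By König's edge-coloring theorem, the occurrences can be $b$-colored so that every block contains each color once. Each color then defines a permutation of $[g]$. The Beneš network [2] has $O(g\log g)$ two-by-two switches and routes any such permutation. Give each wire a variable with one bit per color. Give each switch a constraint that applies to each bit the switch setting for its color. ∎

## 3 Parameterized hardness for three slopes

The difficulty is to encode an arbitrary function $\pi$ without using many slopes. We place red points $p_1,\dots,p_t$ on a descending staircase. A vertical and a horizontal line, both encoding $i$, cut off from a blue point all of them except $p_i$. A diagonal line must then cut off $p_i$. Moving $p_i$ slightly, by an amount proportional to $\pi(i)$, forces the diagonal line to encode a value of at least $\pi(i)$. A second copy gives the opposite inequality.

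**Theorem 2.** *Let $|\mathcal D|\ge3$. There is a polynomial-time reduction from 4-CSP to Red-Blue Separation with directions in $\mathcal D$, with $k=O(m)$ and $n=O(mq^4+m^2)$. Hence the problem is W[1]-hard in $k$, and under SH it has no $2^{k^{O(1)}}n^{O(k^{1-c})}$-time algorithm for any $c>0$.*

*Proof.* After a rational affine map, $\mathcal D$ contains the directions of the lines $x=0$, $y=0$ and $x+y=0$. A YES-instance will be separable with these three directions, and a NO-instance will not be separable even with arbitrary lines.

Let $t=q^4$. We may assume that every constraint $e$ lists exactly $t$ tuples, with repetitions. For $u$ in the scope of $e$, let $\pi_{e,u}(i)\in[t]$ be the value of $u$ in the $i$-th tuple. The instance is satisfiable if and only if there are $z_e,z_u\in[t]$ with $\pi_{e,u}(z_e)=z_u$ for all such pairs $(e,u)$.

**Tracks.** Let $T=100t$, and let $\delta>0$ be a small number fixed below. A *track* $\tau$ has a linear form $\lambda_\tau\in\{x,y,x+y\}$, an integer *base* $\beta_\tau$, and a coordinate $\psi_\tau$, which is an affine function of $\xi_\tau=(\lambda_\tau-\beta_\tau)/\delta$. Its *axis* is the line $\xi_\tau=0$, and its *strip* is the set $\frac12\le\psi_\tau\le t+\frac12$. The line $\psi_\tau=z$ encodes the value $z$. We create the following tracks.

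| Track | One for each | $\lambda$ | $\psi$ |
|---|---|---|---|
| $M_e$ | constraint $e$ | $x+y$ | $\xi$ |
| $M_u$ | variable $u$ | $x$ | $\xi$ |
| $A$ | triple $(e,u,\sigma)$ | $x$ | $\xi/T$ |
| $B$ | triple $(e,u,\sigma)$ | $y$ | $-\xi/T$ |
| $C$ | triple $(e,u,\sigma)$ | $x+y$ | $\sigma(\xi-3T/2)$ |

Here $u$ is in the scope of $e$ and $\sigma\in\{-1,1\}$. The tracks other than the $C$'s get the distinct bases $4,8,16,\dots$. In each triple we set $\beta_C=\beta_A+\beta_B$, so that $\xi_C=\xi_A+\xi_B$.

**Copy and lookup gadgets.** For each triple $(e,u,\sigma)$ we place a *copy gadget* on each of the pairs $(M_e,A)$, $(M_e,B)$ and $(M_u,C)$. This is essentially the interval gadget of [3]. In the coordinates $(\psi_\tau,\psi_{\tau'})$ of its two tracks, it has blue points $(0,t+1)$ and $(t+1,0)$, and a red point $(s,s)$ for every odd multiple $s$ of $1/20$ in $(0,t+1)$.

We also place a *lookup gadget* on $(A,B,C)$. Write $\pi=\pi_{e,u}$. In the coordinates $(\xi_A,\xi_B)$, the gadget has a blue point $o=(T(t+1),0)$ and red points
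$$p_j=\Big(T\big(j+\tfrac34\big)+\sigma\pi(j)-\tfrac14,\ -T\big(j-\tfrac34\big)\Big),\qquad j\in[t].$$
These points satisfy
$$\psi_A(o)=t+1,\qquad \psi_B(o)=0,\qquad \sigma\psi_C(o)\ge50t,$$
$$\big|\psi_A(p_j)-j-\tfrac34\big|\le\tfrac1{80},\qquad \psi_B(p_j)=j-\tfrac34,\qquad \sigma\psi_C(p_j)=\sigma\pi(j)-\tfrac14. \tag{1}$$

The axes of a gadget meet at its *center*, a point of $4\mathbb Z^2$. By uniqueness of binary expansions, all axes are distinct, and three of them are concurrent only when they belong to a triple $(A,B,C)$. So the centers are distinct, and no other axis passes through the center of a gadget.

Around each center $(a,b)$ we put a *box*, by adding *frame* tracks with axes $x=a\pm1$ and $y=b\pm1$ and with $\psi=\xi$. Duplicate frames are merged. The budget $k=O(m)$ is the total number of tracks. With $\Gamma=1000t^2$, every gadget lies within distance $\Gamma\delta$ of its center, and every strip lies within distance $\Gamma\delta$ of its axis.

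**Forcing one line per track.** Choose $G=2^{O(m)}$ so that all boxes lie within distance $G-1$ of the origin, and let $H=100tG$. On each axis, let $s$ denote signed distance from the point nearest to the origin. We choose on each axis $2k+1$ integer points, called *posts*, such that:

- all posts have $|s|\ge H$, and both signs of $s$ occur;
- no post lies on a second axis;
- three posts are collinear only if they are on the same axis.

This can be done greedily, since each step excludes only $k^{O(1)}$ points.

Let $H'$ be an integer bound on the distance from the posts to the origin, and set $\delta=1/(100\Gamma H')$. A non-degenerate triangle of posts has area at least $1/2$, hence width at least $1/(2H')$. So no line passes within distance $\Gamma\delta$ of three non-collinear posts.

On the perpendicular to the axis of $\tau$ through each post, we place a *forcing pair*: the two points with $\psi_\tau=\frac12$ and $\psi_\tau=t+\frac12$. Such a point is red if $\psi_{\tau'}>1$ holds at it for an even number of tracks $\tau'$, and blue otherwise. The two points of a pair lie on the same side of every other strip, so they have different colors.

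This completes the construction. It has $O(mt+k^2)$ points, with coordinates of $O(m+\log t)$ bits.

**If the CSP is satisfiable, then $k$ lines suffice.** Take the line $\psi_\tau=z_\tau$ on every track, where $z_\tau=z_e$ for $M_e,A,B$, $z_\tau=z_u$ for $M_u,C$, and $z_\tau=1$ for frames. No input point lies on these lines.

The frame lines separate each gadget from all other points. The color of a forcing point is determined by its cell. In a copy gadget with value $z$, the two coordinates of a red point lie on the same side of $z$, while those of a blue point do not.

In a lookup gadget, (1) shows that $p_j$ is separated from $o$ by the line of $A$ if $j<z_e$, by the line of $B$ if $j>z_e$, and by the line of $C$ if $j=z_e$.

**If $k$ lines suffice, then the CSP is satisfiable.** For each track $\tau$, some solution line $\ell_\tau$ separates at least three of its $2k+1$ forcing pairs. By the choice of $\delta$, this line separates no pair of another track. So the lines $\ell_\tau$ are distinct and form the whole solution, and $\ell_\tau$ separates all pairs of $\tau$.

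Along $\ell_\tau$, the coordinate $\psi_\tau$ is an affine function of $s$. It lies in $(\frac12,t+\frac12)$ at some $s\le-H$ and at some $s\ge H$. Let $v_\tau$ be its value at $s=0$. For $|s|\le G$, the line stays in its strip and has $|\psi_\tau-v_\tau|\le0.01$. Therefore $\ell_\tau$ separates no two points of a gadget that does not use $\tau$. Moreover, it acts like the line $\psi_\tau=v_\tau$ on all gadget points with $|\psi_\tau-v_\tau|>0.01$.

Each copy gadget forces $|v_\tau-v_{\tau'}|\le0.12$. Otherwise some red point $(s,s)$ has $s$ between the two values and more than $0.01$ away from both, and it shares a cell with a blue point.

Let $z_e\in[t]$ be an integer nearest to $v_{M_e}$. In a lookup gadget of $e$, both $v_A$ and $v_B$ are within $0.62$ of $z_e$. By (1), neither $\ell_A$ nor $\ell_B$ separates $p_{z_e}$ from $o$. So $\ell_C$ does, which gives
$$\sigma\pi_{e,u}(z_e)-\tfrac14\ \le\ \sigma v_C+0.01\ \le\ \sigma v_{M_u}+0.13 .$$
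Using both signs, $|\pi_{e,u}(z_e)-v_{M_u}|\le0.38$. Thus $\pi_{e,u}(z_e)$ is the unique integer nearest to $v_{M_u}$. It does not depend on $e$, so the CSP is satisfiable.

**The lower bound.** Suppose the problem can be solved in time $2^{O(k^a)}n^{O(k^{1-c})}$, with $a\ge1$ and $0<c<1$. Apply Lemma 1 with $g=\Theta(L^{1/(4a)})$, and then the reduction. We get $k=O(g\log g)$ and $\log n=O(L/g)$. So 3-SAT is solved in time $2^{O(\sqrt L+Lg^{-c}\log g)}$, contradicting SH. ∎

An affine map makes any two directions axis-parallel. Together with [12], Theorem 2 therefore shows that the problem is FPT exactly when $|\mathcal D|\le2$, unless FPT = W[1].

**Corollary 3.** *The same lower bounds hold for separating red from blue points in $\mathbb R^3$ by $k$ axis-parallel planes.*

*Proof.* Map $(x,y)$ to $(x,y,x+y)$. The axis-parallel planes meet the image plane exactly in the lines of the three directions used above. ∎

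## 4 An algorithm with sublinear exponent

**Theorem 4.** *For every $\mathcal D$, Red-Blue Separation with directions in $\mathcal D$ can be solved deterministically in time $2^{k^{O(1)}}n^{O(k/\log^{1/13}k)}$, for $k\ge2$.*

In outline, we view the $k$ lines as variables and guess an approximate position for each, at a total cost of $n^{O(\varepsilon k)}$. Suppose that the approximate position of a line leaves many constraints undecided. Then a small random sample of the other lines is likely to determine one of these constraints, and the line must lie near its boundary. This narrows down the line at almost no cost. Repeating the step, we reach approximate positions at which each line depends on few others (Section 4.1). A geometric argument then leaves about $k$ constraints (Section 4.2), and the resulting CSP is solved algebraically (Section 4.3).

First we fix a set $\mathcal L$ of at most $n^2$ *candidate lines*, one for each bipartition of $P$ induced by a line with direction in $\mathcal D$. Only the bipartitions matter, so we may perturb the candidates into *general position*: none is vertical or meets $P$, no two are parallel, and no three are concurrent. We may assume $k\le|\mathcal L|$.

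### 4.1 Locating the lines approximately

A *range* is the set of candidates that have $Z$ strictly below them, or the set of candidates that have $Z$ strictly above them. Here $Z$ is either a single point of the plane, or the intersection of $P$ with at most three closed half-planes. A range *splits* a set of candidates if it contains some but not all of them.

The next lemma adapts Matoušek's partition theorem [14] to these ranges. It uses the usual tools, nets [6] and reweighting [5].

**Lemma 5.** *Let $\mathcal F$ be a family of $n^{O(1)}$ ranges, let $\mathcal A\subseteq\mathcal L$, and let $\rho\ge2$. In polynomial time one can partition $\mathcal A$ into $(\rho\log n)^{O(1)}$ parts such that, for each range in $\mathcal F$, the parts it splits contain at most $5|\mathcal A|/\rho$ lines in total.*

*Proof.* We can treat the two kinds of ranges separately and take the common refinement. So assume that all ranges have $Z$ below, with $Z\ne\emptyset$. The line $y=\theta x+\eta$ is in the range of $Z$ if and only if $\eta>h_Z(\theta)$, where $h_Z(\theta)=\max_{p\in Z}(p_y-\theta p_x)$.

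We claim that $\{\theta:h_Z(\theta)\ge h_{Z'}(\theta)\}$ is always a union of $O(1)$ intervals. If $Z$ or $Z'$ is a single point, then $h_Z-h_{Z'}$ is convex or concave, and the claim follows. Otherwise $Z=P\cap T$, where $T$ is an intersection of at most three half-planes. The inequality holds if and only if some point of $Z\cup Z'$ attaining $h_{Z\cup Z'}(\theta)$ lies in $T$. The points attaining the maximum for some $\theta$ form a concave chain. The set $T$ contains $O(1)$ runs of consecutive points of this chain, and each run attains the maximum on an interval of slopes. This proves the claim.

A *trapezoid* is the set of candidates with $\theta$ in a given interval and $h(\theta)<\eta\le h'(\theta)$, where $h,h'$ are functions of ranges in $\mathcal F$ or are $\pm\infty$. There are $n^{O(1)}$ trapezoids.

Given positive weights on $\mathcal F$, call a trapezoid *heavy* if the ranges splitting it carry more than a $1/\rho$ fraction of the weight. The greedy hitting-set algorithm finds $\nu=O(\rho\log n)$ ranges such that every heavy trapezoid is split by one of them. By the claim, the slopes fall into $O(\nu^2)$ intervals, on each of which the $\nu$ functions have a fixed order. Hence $\mathcal L$ is partitioned into $O(\nu^3)$ trapezoids, none of them heavy. Let $M=O(\rho^3\log^3n)$ bound their number for all weights, with $M\ge\log_2|\mathcal F|$.

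If $|\mathcal A|\le M\rho$, use singletons. Otherwise let $b=\lfloor|\mathcal A|/(M\rho)\rfloor$, and start with unit weights. While at least $|\mathcal A|/\rho$ lines of $\mathcal A$ remain, some non-heavy trapezoid contains $b$ of them. Make these $b$ lines a part, and double the weight of every range that splits it. The leftover lines form a last part.

There are at most $2M\rho$ steps, so the final total weight is at most $|\mathcal F|(1+1/\rho)^{2M\rho}\le2^{4M}$. Each range therefore splits at most $4M$ parts of size $b$. Together with the last part, these hold at most $5|\mathcal A|/\rho$ lines. ∎

A *test* consists of a *target* $j\in[k]$, a nonempty *context* $X\subseteq[k]\setminus\{j\}$, and a polynomial-time rule that assigns a range to each choice of lines $(Y_i)_{i\in X}$. A *box* is a product $\Pi=\Pi_1\times\dots\times\Pi_k$ of subsets of $\mathcal L$. From now on $1/k\le\varepsilon\le1$.

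**Lemma 6.** *Let $s\in\{1,2\}$. Given $k^{O(1)}$ tests with contexts of size at most $s$, one can list boxes in time $2^{k^{O(1)}}n^{O(\varepsilon k)}$ so that the following holds. Every $S\in\mathcal L^k$ lies in a listed box $\Pi$ for which there are sets $N(j)\subseteq[k]\setminus\{j\}$, of size at most*
$$D_s=O\big(\varepsilon^{-s-1}\log(2/\varepsilon)\big),$$
*with this property: if a test has target $j$ and its context avoids $N(j)$, then its range at $S$ does not split $\Pi_j$.*

*Proof.* Let $\mathcal F$ consist of all ranges that the tests can produce. For each $\mathcal A\subseteq\mathcal L$, we use the partition given by Lemma 5 with $\rho=5n^\varepsilon$. Let $u=\lceil c_0\varepsilon^{-s-1}\log(2/\varepsilon)\rceil$ for a large constant $c_0$.

Fix $S$ and $j$. We define a tree whose nodes are sets containing $S_j$, with root $\mathcal L$. At a node $\mathcal A$, call a test with target $j$ *critical* if its range at $S$ splits the part of $\mathcal A$ that contains $S_j$.

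- If there are $u$ critical tests with pairwise disjoint contexts, fix $u$ such tests. Each gives a child, namely the union of the parts that its range splits. This child contains $S_j$ and has size at most $|\mathcal A|/n^\varepsilon$.
- Otherwise $\mathcal A$ is a leaf. The union of a maximal disjoint family of critical contexts has at most $su$ elements and meets every critical context. So the part containing $S_j$ can serve as $\Pi_j$, with this union as $N(j)$.

Internal nodes have depth less than $2/\varepsilon$, so there are at most $u^{3/\varepsilon}$ of them.

Put each index into a set $Q$ independently with probability $\varepsilon$. Call $j$ *unlucky* if, at some internal node of its tree, none of the $u$ contexts is contained in $Q$. This has probability at most $u^{3/\varepsilon}(1-\varepsilon^s)^u\le\varepsilon$. So for some $Q$, at most $2\varepsilon k$ indices are unlucky or belong to $Q$.

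The algorithm enumerates these indices and their lines, in $2^{O(k)}n^{4\varepsilon k}$ ways. For each of them it sets $\Pi_j=\{S_j\}$. Every other $j$ has a root-to-leaf path that uses only tests whose contexts lie in $Q$. The ranges of these tests are known, so the leaf can be computed from the sequence of tests. We enumerate this sequence, in $k^{O(1/\varepsilon)}$ ways, and a part of the leaf, in $(n^\varepsilon\log n)^{O(1)}$ ways. Finally, $(\log n)^{O(k)}\le2^{O(k^2)}n$. ∎

### 4.2 Sparsification

We work in the setting of iterative compression. We are given a set $W$ of at most $k+6$ lines that separates the two colors. Three lines of $W$ bound a triangle $\Theta$ with $P$ in its interior. The set $W$ is disjoint from $\mathcal L$, and $\mathcal L\cup W$ is in general position.

**Theorem 7.** *In time $2^{k^{O(1)}}n^{O(\varepsilon k)}$ one can list 4-CSP instances with variables $Y_1,\dots,Y_k$, domain $\mathcal L$, and $O(k\varepsilon^{-5}\log^2(2/\varepsilon))$ constraints, with the following property. If $k$ candidates separate the colors, then some listed instance is satisfiable and all its satisfying assignments separate the colors.*

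The proof occupies the rest of this subsection. Fix a solution $S\in\mathcal L^k$ consisting of distinct lines. We describe the instance built from correct guesses about $S$. The algorithm tries all guesses, and discards those for which the construction is undefined or has too many constraints.

**Cells.** A *symbol* is an element of $[k]\cup W$, and the symbols in $[k]$ are called *variables*. For $Y\in\mathcal L^k$ and $w\in W$, put $Y_w=w$. A *cell* is a closed two-dimensional face, inside $\Theta$, of the arrangement of $S$ and $W$.

A *side* of a cell $C$ is a symbol $s$ such that $S_s$ carries an edge of $C$, together with the information whether $C$ lies above or below it. Let $s(Y)$ be the corresponding closed half-plane bounded by $Y_s$. Let $C(Y)$ be the intersection of the half-planes $s(Y)$ over all sides of $C$. Thus $C(S)=C$.

Let $\mathcal E$ be the set of cells that contain no point of $P$ and have an edge on a line of $W$. In each of them, choose one such edge as the *base*. We guess the combinatorial type of the arrangement, the set $\mathcal E$ and the bases, in $2^{k^{O(1)}}$ ways. Consider the following conditions on $Y$, both satisfied by $S$.

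- **(O)** For all $w\in W$ and distinct symbols $s,s'\ne w$, the point $Y_s\cap w$ lies strictly above or strictly below $Y_{s'}$, according as $S_s\cap w$ lies above or below $S_{s'}$.
- **(E)** For all $C\in\mathcal E$, the set $C(Y)$ contains no point of $P$.

**Lemma 8.** *If $Y$ satisfies (O) and (E), then $Y$ separates the colors.*

*Proof.* Suppose that no line of $Y$ separates a red point $p$ from a blue point $p'$. The segment $pp'$ crosses a line of $W$. So in the arrangement of $Y$ and $W$, the face containing $p$ has an edge on some $w\in W$, and hence a vertex $Y_s\cap w$.

By (O), the four faces around $Y_s\cap w$ have the same above/below patterns as the four faces around $S_s\cap w$. So some cell $C$ with an edge on $w$ has the pattern of $p$. In particular $p\in C(Y)$. By (E), $C\notin\mathcal E$, so $C$ contains a point of $P$. That point is red, since $W$ does not separate it from $p$.

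In the same way, $p'$ yields a blue point. These two points have the same pattern with respect to $S$, a contradiction. ∎

**Fans.** For a point $o$ and consecutive sides $c,\ell,d$ of $C$, the *fan condition* $F(o;c,\ell,d)$ says that no point of $P$ lies on a segment from $o$ to a point of $Y_\ell\cap c(Y)\cap d(Y)$. If $C\in\mathcal E$ and $o\in C$, then $S$ satisfies it.

**Lemma 9.** *Suppose that $Y$ satisfies (O), that $o\in C(Y)$, and that $F(o;c,\ell,d)$ holds for all triples of consecutive sides of $C$. Then $C(Y)\cap P=\emptyset$.*

*Proof.* Suppose $p\in C(Y)\cap P$. We first show that $C(Y)\subseteq\Theta$. If not, a segment in $C(Y)$ from $p$ leaves $\Theta$ across a boundary line $w$ of $\Theta$, and $w$ is not a side of $C$. An endpoint of the nonempty segment $C(Y)\cap\Theta\cap w$ has the form $Y_s\cap w$. By (O), $S_s\cap w\in C$. In general position, a line that meets a cell carries one of its edges, so $w$ is a side of $C$, a contradiction.

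Thus $C(Y)$ is bounded. A ray from $o$ through $p$ leaves it through some side $\ell$, and the fan condition of $\ell$ fails. ∎

**Chords.** Let $\Omega$ be one of the four closed wedges formed by two lines of $S$. A *chord* of $\Omega$ is an edge of the arrangement, on a third line, that has an endpoint on each boundary ray of $\Omega$. Chords are pairwise disjoint, so they are ordered by distance from the apex. A cell having a chord as an edge lies between the previous chord and the next one.

Suppose some cells in $\Omega$ each have a chord as base. These bases cut $\Omega$ into regions, and each region holds at most two of the cells. Hence:

$(*)$ A convex subset of $\Omega$ that avoids these bases meets at most two of these cells.

**The first box.** We use the following tests.

1. For each variable $j$ and each two other symbols $s,s'$, not both in $W$: the two ranges of the point $Y_s\cap Y_{s'}$, with target $j$.
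2. For each quadrilateral in $\mathcal E$ with consecutive sides $w,a,\ell,b$, where the base is on $w$ and $a,\ell,b$ are variables: the range expressing that $P\cap w(Y)\cap a(Y)\cap b(Y)$ lies outside $\ell(Y)$, with target $\ell$.

The context of a test consists of the variables that its range depends on. If $Y_s=Y_{s'}$ in a test of type 1, we take the range to be $\mathcal L$.

Apply Lemma 6 with $s=1$ to the tests with one-element contexts, and with $s=2$ to all tests. Guess the two boxes and the corresponding sets $N_1(j)$ and $N_2(j)$. Let $\Pi$ be the intersection of the two boxes, and impose the unary constraints $Y_j\in\Pi_j$.

To *freeze* a variable $j$ in a condition means to require the condition for all values of $Y_j$ in $\Pi_j$. This removes $j$ from the scope and only strengthens the condition. Each time we freeze, we must check that $S$ still satisfies the result. Conditions with equal scopes are merged, so it suffices to count scopes.

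Consider a condition in (O) with two variables $s=i$ and $s'=j$. If $i\notin N_1(j)$, we freeze $j$. The tests of type 1 show that $S$ still satisfies it. So (O) leaves at most $D_1k$ non-unary scopes.

For a side $s$, let $K_s=\bigcap_{Y\in\Pi}s(Y)$. This is a closed convex subset of $s(S)$. The following $k^{O(1)}$ points, called *landmarks*, can be computed from the guesses:

- the vertices of the arrangement of $W$;
- the endpoints of the intervals $K_s\cap w$, for all sides $s$ and all $w\in W$;
- for each cell, the lexicographically least point of $\bigcap_sK_s$, taken over its sides, if this set is nonempty.

A cell of $\mathcal E$ is *pinned* if it contains a landmark, and *loose* otherwise. We guess which cells are pinned, and a landmark $o_C$ in each pinned cell $C$.

**Loose cells.** Let $C$ be loose, with base on $w$ between the sides $a$ and $b$. No vertex of $C$ lies on two lines of $W$. So $a$ and $b$ are variables, and the tests of type 1 give:

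$(**)$ If a variable $j$ is a side of $C$, then every vertex of $C$ outside $K_j$ lies on a line $S_i$ with $i\in N_2(j)\cup\{j\}$.

The base avoids $K_b$. Indeed, $K_b\cap w$ is contained in a ray that starts at the endpoint $S_b\cap w$ of the base and runs along the base. If $K_b\cap w$ met the base, one of its endpoints would lie on the base, and $C$ would be pinned. In particular $S_a\cap w\notin K_b$, and so $a\in N_1(b)$.

Call $C$ *simple* if all its vertices lie on $S_a$ or $S_b$. Then $C$ is a triangle, or a quadrilateral with one further side $\ell$. For simple cells we impose $C(Y)\cap P=\emptyset$ directly. If $\ell$ is a variable and $a,b\notin N_2(\ell)$, we freeze $\ell$. The tests of type 2 show that $S$ still satisfies the condition.

A simple cell thus gives the scope $\{a,b\}$, one of at most $D_1k$ pairs, unless it has a vertex $S_i\cap S_\ell$ with $i\in N_2(\ell)$. At most $4D_2k$ cells have such a vertex.

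**Lemma 10.** *The loose cells that are not simple have $O(D_1D_2k)$ edges in total.*

*Proof.* First let $C$ be any loose cell. The sets $K_s$ of its sides have no common point. By Helly's theorem, three of them have no common point. Every vertex of $C$ lies outside one of these three sets, and that set belongs to a variable. By $(**)$, all vertices lie on at most $3(D_2+1)$ lines. So $C$ has at most $6(D_2+1)$ vertices.

Now group the non-simple loose cells by the wedge $\Omega=a(S)\cap b(S)$. There are at most $4D_1k$ groups, and the bases in a group are chords of $\Omega$. It suffices to show that each group has $O(D_2)$ vertices.

The convex set $K_a\cap K_b$ avoids the bases. By $(*)$, it meets at most two cells of the group, and these have $O(D_2)$ vertices.

In any other cell of the group, $(**)$ shows that each vertex not on $S_a\cup S_b$ lies on a line $S_i$ with $i\in(N_2(a)\cup N_2(b))\setminus\{a,b\}$. Such a line avoids the bases, since they are edges of an arrangement in general position. By $(*)$, it meets at most two cells of the group, and it contains at most two vertices of each. So there are at most $8D_2$ such vertices in these cells. Each cell has at least one of them, because it is not simple, and has at most four other vertices. The total is at most $40D_2$. ∎

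For each non-simple loose cell, we impose all its fan conditions with $o=Y_a\cap w$. Their scopes have size at most four. Condition (O) ensures $o\in C(Y)$, so Lemma 9 applies.

**Pinned cells.** For a pinned cell $C$, we impose the unary conditions $o_C\in s(Y)$ for all sides $s$, and all fan conditions with $o=o_C$. There may be $\Theta(k^2)$ of these. We simplify them in two steps.

*Step 1: cutting fans.* Group the fan conditions in which both $c$ and $d$ are variables by the wedge $c(S)\cap d(S)$. The edges on $S_\ell$ in one group are chords of this wedge. Let them be $e_1,\dots,e_r$, in order.

Suppose $r\ge5$. Let $o'$ and $o''$ be the landmarks of cells of the group with edges $e_1$ and $e_r$. For $3\le i\le r-2$, these two points lie in the wedge, strictly on opposite sides of $e_i$. So the known line through $o'$ and $o''$ crosses $e_i$. We replace each fan condition $F(o;c,\ell,d)$ of such an edge by the two conditions
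$$F(o;c,\ell,\omega^+)\quad\text{and}\quad F(o;\omega^-,\ell,d).$$
Here $\omega^+$ and $\omega^-$ are the two fixed closed half-planes of that line. They are named so that, at $Y=S$, the two conditions refer to the two pieces of $e_i$. Then $S$ satisfies both, and for every $Y$ they together imply the old condition.

Now each pair of variables occurs in $O(1)$ fan conditions with three variables. As consecutive sides, the pair determines a vertex of the edge. As the pair $\{c,d\}$, it determines four wedges, each with at most four uncut chords.

*Step 2: the second box.* Consider a fan condition $F(o;c,\ell,d)$ with at least two variables, where $c$ or $d$ may now be a fixed half-plane. A *shadow* is a point $z\in Y_\ell$ such that the segment $oz$ meets $P$. There are at most $n$ shadows, and the condition says that none lies in $c(Y)\cap d(Y)$.

If $d$ is a variable, we create tests with target $d$ for the ranges of the leftmost and the rightmost shadow in $c(Y)$. Their context consists of the variables among $c$ and $\ell$. If $c(Y)$ contains no shadow, we take the range $\mathcal L$. If $c$ is a variable, we create the symmetric tests. Apply Lemma 6 with $s=2$ to all these tests, guess the box $\Pi'$ and the sets $N'(j)$, and impose $Y_j\in\Pi'_j$.

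If the scope of the condition contains variables $i,j$ with $i\in N'(j)$, we keep the condition. By Step 1, this gives $O(D_2k)$ scopes in total.

Otherwise we freeze, with respect to $\Pi'$, those of $c$ and $d$ that are variables. At most the variable $\ell$ remains. We check that $S$ satisfies the frozen condition. The two rays $S_\ell\cap c(S)$ and $S_\ell\cap d(S)$ cover $S_\ell$, so every shadow lies in $c(S)$ or in $d(S)$. The shadows in $c(S)$ lie outside $d(S)$. By the tests, the two extreme ones lie outside $d(Y)$ for every $Y\in\Pi'$, and by convexity so do the others. Symmetrically, the shadows in $d(S)$ lie outside $c(Y)$ for every $Y\in\Pi'$. So no shadow lies in $c(Y)\cap d(Y)$.

**Putting the pieces together.** We have imposed $O(D_1D_2k)=O(k\varepsilon^{-5}\log^2(2/\varepsilon))$ constraints of arity at most four, each computable in polynomial time. The solution $S$ satisfies all of them. Any satisfying assignment satisfies (O), and by Lemma 9 it satisfies (E). By Lemma 8, it separates the colors. The guesses consist of three boxes from Lemma 6 and $k^{O(1)}$ further bits. This proves Theorem 7. ∎

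### 4.3 Solving the sparse instances

We need a counterpart of the algorithms of [1, 18] for large domains. The form given in [10, Theorem 2.2] requires each scope to contain at most $N^{9/10}$ of the $N$ Boolean variables, which fails when $m$ is fixed and $q$ grows. We therefore give a full proof. Its strategy, a one-parameter deformation followed by Hermite interpolation, is the one used to refute ETH (see the summary in [8]). We claim no novelty for this subsection.

**Theorem 11.** *For $m$ larger than an absolute constant, the solutions of a 4-CSP instance can be counted deterministically in time*
$$m^{O(m)}\,q^{O\left(m(\log\log m)^{3/2}/\sqrt{\log m}\right)}.$$

*Proof.* Let $b=\lceil\log_2q\rceil$.

**A bipartite network.** Create a left node for each constraint. Order the occurrences of each variable. For each two consecutive occurrences, create a right node adjacent to their two constraints. The graph has at most $8m$ edges and maximum degree at most $8$.

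Each edge carries a $b$-bit value. The weight of a right node is $1$ if its two values agree, and $0$ otherwise. The weight of a left node is the number of allowed tuples that agree with the values on its edges. The number of solutions is the sum, over all edge values, of the product of the node weights.

Let $r=\lfloor\log_2m/(6\log_2\log_2m)\rfloor$ and $L=r^{2r}\le m^{1/3}$. We label the nodes with words in $[r]^r$ so that each of the $L$ pairs (left label, right label) is used by at most $9m/L$ edges.

Such a labeling exists. For random labels, the number of edges using a given pair has mean at most $8m/L$. Its variance is at most $72m/L$, since an edge shares an endpoint with at most nine edges, itself included. By Chebyshev's inequality, the probability that some pair fails is at most $72L^2/m<1$. Exhaustive search finds a good labeling in time $m^{O(m)}$.

**The count as an inner product.** Let
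$$U=[r]^r\times[r]^r\times\big[\,2b\lfloor9m/L\rfloor\,\big],$$
ordered lexicographically. Then $|U|\le18mb$. We work in the exterior algebra over $\mathbb Q[z]$ with generators $\xi_u$, $u\in U$. The ordered monomials $\xi_I$, $I\subseteq U$, are orthonormal for a bilinear form $\langle\cdot,\cdot\rangle$. A matrix $A$ indexed by $U$ acts on the algebra by $\Lambda(A)\xi_I=\sum_J\det A_{J,I}\,\xi_J$.

Give each bit of each edge with labels $(\alpha,\beta)$ its own pair of indices $(2i-1,2i)$. The bit value $0$ is represented by the element $1$. The bit value $1$ is represented by $\xi_{(\alpha,\beta,2i-1)}\xi_{(\alpha,\beta,2i)}$ at the left node, and by $\xi_{(\beta,\alpha,2i-1)}\xi_{(\beta,\alpha,2i)}$ at the right node. These elements have even degree, so they commute.

To each node associate the sum, over the values on its edges, of its weight times the product of the corresponding elements. Let $F$ be the product of these sums over the left nodes, and $G$ the product over the right nodes. Then the number of solutions is $\langle\Lambda(T)F,G\rangle$, where $T$ is the permutation matrix of $(\alpha,\beta,i)\mapsto(\beta,\alpha,i)$. Note that each node uses only generators whose first word is its own label.

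**A deformation of low degree.** Let $M(s)$ be the following matrix indexed by $[r]\times[r]$. It fixes the basis vectors $(a,a)$. On each pair $(a,a'),(a',a)$ with $a<a'$, it acts by the block
$$\begin{pmatrix}1-s&s\\ s(3-2s)&-(1-s)(1+2s)\end{pmatrix}.$$
This block has determinant $-1$. It is diagonal at $s=0$, and it swaps the two vectors at $s=1$. Put
$$A(z)=M(1-z/1)\otimes M(1-z/2)\otimes\dots\otimes M(1-z/r)\otimes\mathrm{Id},$$
where the $i$-th factor acts on the $i$-th letters of $\alpha$ and $\beta$. Let $\Phi(z)=\langle\Lambda(A(z))F,G\rangle$. Since $A(0)=T$, we want $\Phi(0)$.

We claim that $\deg\Phi\le|U|\sqrt r$. Define the degree of a rational function in $z$ as the degree of its numerator minus that of its denominator. In each block, pivot on an entry of degree $2$. The multipliers have degree at most $0$. Since the determinant is constant, the resulting diagonal entries have degrees $2$ and $-2$.

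Taking tensor products, we get $A=V\Delta V'$, where all entries of $V$ and $V'$ have degree at most $0$ and $\Delta$ is diagonal. For uniformly random $u\in U$, the number $\deg\Delta_{uu}$ is a sum of $r$ independent symmetric variables with values in $\{-2,0,2\}$. Its positive part has expectation at most $\frac12\sqrt{4r}=\sqrt r$. By the Cauchy–Binet formula, every minor of $A$ has degree at most
$$\sum_{u\in U}\max(0,\deg\Delta_{uu})\le|U|\sqrt r .$$
Since $\Phi$ is a linear combination of minors of $A$, the claim follows.

Let $h=\lfloor|U|/\sqrt r\rfloor+1$. Then $rh>\deg\Phi$. By Hermite interpolation, it suffices to compute $\Phi$ modulo $(z-i)^h$ for each $i\in[r]$.

**Computing one residue.** Partition $U$ into $U_1,\dots,U_r$ according to the $i$-th letter of the first word. Then $A(i)$ is block diagonal for this partition. Write $A=A'+A''$, where $A'$ is the block-diagonal part of $A$. Every entry of $A''$ is divisible by $z-i$.

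Define a linear map $\partial_I$ by $\xi_{I'}=\xi_I\cdot\partial_I\xi_{I'}$ with $\partial_I\xi_{I'}=\pm\xi_{I'\setminus I}$ when $I\subseteq I'$, and by $\partial_I\xi_{I'}=0$ otherwise. Expanding $\Lambda(A'+A'')$ gives
$$\Phi=\sum_{|I|=|J|}\det A''_{J,I}\;\big\langle\Lambda(A')\,\partial_IF,\ \partial_JG\big\rangle .$$
Modulo $(z-i)^h$, only the terms with $|I|<h$ remain. There are at most $(e\sqrt r)^{2|U|/\sqrt r}$ of them.

Grouping the nodes by the $i$-th letter of their labels gives $F=F_1\cdots F_r$ and $G=G_1\cdots G_r$. Here $F_c$ and $G_c$ are even and use only generators in $U_c$. So, up to an explicit sign depending on $I$ and $J$, the inner product above equals
$$\prod_{c=1}^r\big\langle\Lambda(A'_{U_c,U_c})\,\partial_{I\cap U_c}F_c,\ \partial_{J\cap U_c}G_c\big\rangle .$$
Each factor involves $|U|/r$ generators and is computed by brute force in time $2^{O(|U|/r)}|U|^{O(1)}$. All numbers have $|U|^{O(1)}$ bits. After the labeling, the total time is $2^{O(|U|\log r/\sqrt r)}$, which is the stated bound. ∎

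*Proof of Theorem 4.* For bounded $k$, use brute force. Otherwise insert the points one at a time, maintaining $k$ candidates that separate the points inserted so far. If at some stage no such candidates exist, reject.

When a point is inserted, form $W$ from the previous solution, a tiny triangle around the new point and a large triangle around all points. Perturb $W$ into general position. Apply Theorem 7 to the points inserted so far, with $\varepsilon=\log^{-1/13}k$. Each listed instance has
$$m=O\big(k\log^{5/13}k\,(\log\log k)^2\big)$$
constraints and domain size at most $n^2$.

Using Theorem 11 and fixing one variable at a time, find a satisfying assignment of each satisfiable instance, and test whether it separates the colors. By Theorem 7, this finds a solution whenever one exists. The exponent of $n$ is
$$O\big(\varepsilon k+k\log^{-3/26}k\,(\log\log k)^{7/2}\big)=O\big(k/\log^{1/13}k\big).\qquad∎$$

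The two reductions also show that a polynomial saving in the exponent is exactly as hard to achieve as it is for 4-CSP.

**Corollary 12.** *Let $|\mathcal D|\ge3$. Red-Blue Separation with directions in $\mathcal D$ has an $f(k)n^{O(k^{1-c})}$-time algorithm for some $c>0$ and computable $f$ if and only if 4-CSP has an $f'(m)q^{O(m^{1-c'})}$-time algorithm for some $c'>0$ and computable $f'$.*

*Proof.* One direction is Theorem 2. For the other, assume $c'<1$ and run the algorithm above with $\varepsilon=k^{-c'/7}$. Then $m=O(k^{1+6c'/7})$, so $m^{1-c'}=O(k^{1-c'/7})$. ∎

## 5 Open problems

The exact exponent remains open. The constant $1/13$ is unlikely to be optimal, and one would like to match the saving of $\log^{1/2-o(1)}$ in Theorem 11. Reaching $n^{o(k/\log k)}$ would, by Theorem 2, improve Theorem 11 as well. We also ask whether the factor $n^{O(\varepsilon k)}$ in Theorem 7 can be avoided, and whether separation by $k$ arbitrary planes in $\mathbb R^3$ can be done in time $f(k)n^{o(k)}$.
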